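\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\dm}[1]{\langle#1\rangle}
\newcommand{\GLP}{\mathbf{GLP}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\First}{\mathrm{First}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\dfd}{{\downarrow}}
\newcommand{\undfd}{{\uparrow}}

\begin{document}
\title{On the expressive power of Japaridze's provability logic with conservativity operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add to the language of $\GLP$ connectives $\rhd_n$ for $\Sigma_{n+1}$-conservativity modulo true $\Pi_n$ sentences. They can be eliminated from closed formulas, and the closed fragment remains $\textsc{PSPACE}$-complete. With one variable the language expresses all of arithmetic: modulo uniform reflection, every arithmetical sentence is the greatest value of a one-variable formula. We prove that the corresponding provability algebra of a theory $\T$ determines the theory $\T+\mathrm{RFN}(\T)$. Moreover, modulo reflection, every isomorphism between two such algebras sends each sentence to itself.
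\end{abstract}

\section{Introduction}

G.~Japaridze's logic $\GLP$ \cite{Jap86,Ign93} is the propositional logic of reflection principles. I.~Shapirovsky placed it in $\textsc{PSPACE}$ \cite{Shap08}, and F.~Pakhomov showed that its closed fragment is already $\textsc{PSPACE}$-hard \cite{Pakh14}. L.~Beklemishev regarded the reflection principles as operations on the Lindenbaum algebra of a theory, and obtained an ordinal analysis of $\PA$ from the closed terms of this \emph{provability algebra} \cite{Bek04}.

The logic $\GLP$ is the same for all sound theories, and so is the algebra of closed terms. This raises the question of how much of a theory can be recovered from an abstract algebra of its sentences; see \cite{BekVis06} for related problems. M.~Pour-El and S.~Kripke proved that the Boolean structure, even up to recursive isomorphism, does not distinguish consistent recursively axiomatized extensions of $\PA$ \cite{PK67}. V.~Shavrukov showed that the algebras of $\PA$ and $\ZF$ with the consistency operator are not isomorphic \cite{Shav93}. His argument and its refinements \cite{Kol24} compare growth rates of provably total functions. He also constructed nontrivial automorphisms of these algebras \cite{Shav97}.

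Partial conservativity is the other relation between theories that is used constantly in this area. Its modal logics were studied by P.~H\'ajek and F.~Montagna \cite{HM90} and by K.~Ignatiev \cite{Ign91}, and Beklemishev added $\Pi_n$-conservativity operators to the reflection calculus \cite{Bek18}. Here we take the connective for $\Sigma_1$-conservativity from \cite{Ign91} and relativize it, in the same way as provability is relativized in $\GLP$.

On closed formulas this adds nothing to $\GLP$ (Theorem \ref{closed_thm}). In general it adds as much as possible. Modulo reflection, every arithmetical sentence is defined by a propositional formula with one variable (Theorem \ref{def_thm}), and the abstract algebra determines the theory sentence by sentence (Theorem \ref{iso_thm}). In particular, the set of always true one-variable formulas is not arithmetical. S.~Artemov proved the corresponding fact for predicate provability logic \cite{Art85}, where addition and multiplication can be described directly by means of quantifiers.

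\section{The logic $\GLP$ and conservativity}

A \emph{theory} is an extension of $\PA$ in the same language, given by an elementary formula that defines its axioms and provably includes the axioms of $\PA$. We fix a theory $\T$.

An \emph{$n$-proof} of a sentence $A$ is a pair consisting of a true $\Pi_n$ sentence $\pi$ and a $\T$-proof of $\pi\to A$; a $0$-proof is an ordinary proof. The sentence $[n]A$ says that $A$ has an $n$-proof, and $\dm{n}A$ is $\lnot[n]\lnot A$. Thus $\dm{n}A$ is equivalent to the uniform $\Sigma_n$ reflection principle for $\T+A$. We put
$$\T^{+}=\T+\{\dm{n}\top\mid n<\omega\}=\T+\mathrm{RFN}(\T).$$
The sentence $A\rhd_n B$ is the formalization of
$$\text{for every $\Sigma_{n+1}$ sentence $\sigma$, if $[n](B\to\sigma)$ then $[n](A\to\sigma)$.}$$
For $n=0$ it says that $\T+B$ is $\Sigma_1$-conservative over $\T+A$. Note that $[n]A$ is equivalent to $\lnot A\rhd_n\bot$.

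\emph{Modal formulas} are built from propositional variables, $\top$ and $\bot$ by Boolean connectives, $\dm{n}$ and $\rhd_n$. Those without $\rhd_n$ are \emph{$\GLP$-formulas}. An \emph{evaluation} $*$ assigns sentences to the variables, and hence a sentence $\varphi^*$ to each modal formula $\varphi$. We also write $\varphi^{\T}(A_0,A_1,\ldots)$ for this sentence, and we omit $\T$ and $*$ when they are fixed. The \emph{provability algebra} $\Alg_{\T}$ is the Boolean algebra of sentences modulo $\T$-provable equivalence, with the operations $\rhd_0,\rhd_1,\ldots$.

Recall that $\GLP$ is the normal polymodal logic with the axioms
\begin{enumerate}
\item $\dm{n}\varphi\to\dm{n}(\varphi\land\lnot\dm{n}\varphi)$ (L\"ob's axiom);
\item $\dm{n}\varphi\to\dm{k}\varphi$ and $\dm{k}\varphi\to[n]\dm{k}\varphi$, for $k<n$.
\end{enumerate}
Its theorems are provable in $\T$ under every evaluation, and for sound $\T$ the converse holds as well \cite{Jap86,Ign93}. We will use that $\GLP\vdash\dm{n}\top\to\dm{k_1}\ldots\dm{k_m}\top$ whenever $k_1,\ldots,k_m<n$.

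Every $\Sigma_{n+1}$ sentence is written as $\exists x\,\delta(x)$ with $\delta\in\Pi_n$, and a \emph{witness} for it is a number that satisfies $\delta$. When $R$ is $\Delta_{n+1}$ in $\PA$, we bring $\exists s\,R(s)$ to this form in such a way that every witness $x$ satisfies $\exists s\le x\,R(s)$.

For a sentence $A$ let $\tau^n_A(k)$ be the least $s\ge k$ with the following property: every $\Sigma_{n+1}$ sentence $\sigma$ such that $A\to\sigma$ has an $n$-proof $\le k$ has a witness $\le s$. This partial function is monotone, its domain is an initial segment, and its graph is $\Delta_{n+1}$. The signs $\dfd$ and $\undfd$ mean ``defined'' and ``undefined''. The following facts are standard; see \cite{Bek05,Lin97}.

\begin{fact}\label{basic_fact} The following statements are provable in $\PA$.
\begin{enumerate}
\item Every true $\Sigma_{n+1}$ sentence is $n$-provable.
\item $\dm{n+1}A$ holds iff every $\Sigma_{n+1}$ sentence $\sigma$ with $[n](A\to\sigma)$ is true, that is, iff $\tau^n_A$ is total.
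\item (Small reflection.) For every $k$ we have $[0](A\to\tau^n_A(k)\dfd)$.
\end{enumerate}
\end{fact}

Numbers that occur inside a provability predicate are represented by their numerals. Several definitions below mention the G\"odel numbers of the formulas being defined. Each of them is an application of the fixed point lemma.

\section{The closed fragment}

\begin{theorem}\label{closed_thm} For all closed modal formulas $\varphi,\psi$ and every $n$,
\begin{equation}\label{elim}
\T\vdash(\varphi\rhd_n\psi)\;\longleftrightarrow\;\dm{n+1}\psi\lor[n](\varphi\to\psi\lor\dm{n+1}\psi).
\end{equation}
If $\T$ is sound, then the set of closed modal formulas provable in $\T$ is $\textsc{PSPACE}$-complete.
\end{theorem}

The equivalence (\ref{elim}) is an analogue of the normal form theorem of H\'ajek and V.~\v{S}vejdar for closed formulas of interpretability logic \cite{HS91}.

Let $C_m$ be the set of closed $\GLP$-formulas without modalities below $m$. Let $W_m$ be the set of \emph{words} $\dm{k_1}\ldots\dm{k_r}\top$ that lie in $C_m$. We use the following known properties of words.

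\begin{fact}[\cite{Ign93,Bek05-2}]\label{word_fact} Modulo equivalence in $\GLP$:
\begin{enumerate}
\item every formula of $C_m$ is a Boolean combination of words from $W_m$, and $W_m$ is closed under conjunction;
\item the relation $\GLP\vdash\beta\to\dm{m}\alpha$ is a strict linear order $\alpha<_m\beta$ on $W_m$;
\item if $k_1,\ldots,k_r>i$, then $\dm{k_1}\ldots\dm{k_r}\dm{i}\alpha$ equals $\dm{k_1}\ldots\dm{k_r}\top\land\dm{i}\alpha$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lin_lemma} Suppose $\xi,\eta\in C_m$. Then $\GLP\vdash\xi\to\dm{m}\eta$ or $\GLP\vdash\eta\to\xi\lor\dm{m}\xi$.
\end{lemma}
\begin{proof} We may assume that $\xi$ and $\eta$ are consistent. Write $\xi$ as a disjunction of consistent formulas $\alpha\land\bigwedge_i\lnot\alpha_i$ with $\alpha,\alpha_i\in W_m$, and consider a disjunct with the $<_m$-least $\alpha$. Then $\xi\to\alpha\lor\dm{m}\alpha$ is provable.

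The word $\alpha\land\alpha_i$ is neither equal to $\alpha$ nor less than $\alpha$, so it implies $\dm{m}\alpha$. Hence $\alpha\land\lnot\dm{m}\alpha\to\xi$ is provable. By L\"ob's axiom so are $\dm{m}\alpha\to\dm{m}\xi$ and $\alpha\to\xi\lor\dm{m}\xi$.

Choose a word $\beta$ for $\eta$ in the same way. If $\beta<_m\alpha$, we get the first alternative. Otherwise $\beta$ implies $\alpha\lor\dm{m}\alpha$, and we get the second.
\end{proof}

C.~Smory\'nski proved that the consistency statement of a consistent $\Sigma_1$-unsound theory is not $\Sigma_1$-conservative over it \cite{Smo80}. The next lemma is a variant of his theorem.

\begin{lemma}\label{smor_lemma} Suppose $\chi\in\Sigma_{n+1}$, $\T\vdash A\to\lnot\chi$ and $\T\vdash B\to\chi\lor\dm{n}A$. Then
$$\T\vdash(A\rhd_nB)\to\dm{n+1}B\lor[n]\lnot A.$$
\end{lemma}
\begin{proof} We reason in $\T$. Suppose $A\rhd_nB$ and $[n](B\to\rho)$ for a false $\Sigma_{n+1}$ sentence $\rho$. Consider the $\Sigma_{n+1}$ sentences
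\begin{itemize}
\item $\sigma$: there is a witness $x$ for $\rho$ such that $A\to\sigma$ has no $n$-proof $\le x$;
\item $\sigma'$: there is an $n$-proof $y$ of $A\to\sigma$ such that $\rho$ has no witness $<y$.
\end{itemize}
Provably, these sentences are incompatible and $\rho$ implies one of them. Also provably, $\sigma'$ implies $[n]\sigma'$ and $[n](A\to\sigma)$, and hence $[n]\lnot A$. So $\rho\land\dm{n}A\to\sigma$ is provable, and we obtain $[n](B\to\chi\lor\sigma)$. By conservativity, $[n](A\to\sigma)$. Since $\rho$ is false, $\sigma'$ is true. Therefore $[n]\lnot A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed_thm}] The implication from right to left in (\ref{elim}) holds for arbitrary sentences, by Fact \ref{basic_fact}. For the converse we may assume, by induction on the number of connectives $\rhd_k$, that $\varphi$ and $\psi$ are $\GLP$-formulas.

By Fact \ref{word_fact}, they are Boolean combinations of formulas $\dm{i}\gamma$ with $i<n$, formulas $\dm{n}\gamma$ with $\gamma\in W_n$, and words from $W_{n+1}$. A formula of the first sort is $n$-provable if it is true and $n$-refutable if it is false. Neither side of (\ref{elim}) changes when $\varphi$ and $\psi$ are replaced by $n$-provably equivalent formulas. So, arguing by cases, we may assume that the first sort does not occur.

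List the formulas of the second sort as $\nu_1,\ldots,\nu_r$, where $\nu_{j+1}$ implies $\nu_j$. Put $\nu_0=\top$, $\nu_{r+1}=\dm{n}\bot$ and $\iota_j=\nu_j\land\lnot\nu_{j+1}$ for $0\le j\le r$. Under the assumption $\iota_j$ the formulas $\varphi,\psi$ are equivalent to some $\varphi_j,\psi_j\in C_{n+1}$. Since $\iota_j\to[n+1]\iota_j$, the formula $\dm{n+1}\psi$ is then equivalent to $\dm{n+1}\psi_j$. Put
$$\eta_j=\varphi_j\land\lnot\psi_j\land\lnot\dm{n+1}\psi_j,\qquad\xi_j=\iota_j\land\eta_j.$$
The formula $\varphi\to\psi\lor\dm{n+1}\psi$ is equivalent to $\bigwedge_j\lnot\xi_j$, and each $\xi_j$ implies $\varphi$. So it is enough to check, for every $\GLP$-consistent $\xi_j$, that Lemma \ref{smor_lemma} applies to $A=\xi_j$, $B=\psi$ and $\chi=\lnot\nu_j$.

Clearly $\xi_j\to\nu_j$. Since $\eta_j$ is consistent, Lemma \ref{lin_lemma} gives $\psi_j\to\dm{n+1}\eta_j$. Hence $\iota_j\land\psi$ implies $\dm{n+1}\xi_j$, and so $\dm{n}\xi_j$. Next, let $\nu_{j+1}=\dm{n}\gamma$. The consistent formula $\xi_j$ does not imply $\dm{n}\gamma$. So Lemma \ref{lin_lemma} gives $\gamma\to\xi_j\lor\dm{n}\xi_j$, and $\nu_{j+1}$ implies $\dm{n}\xi_j$ too. Thus $\psi\to\lnot\nu_j\lor\dm{n}\xi_j$, and (\ref{elim}) is proved.

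Now let $\T$ be sound. Hardness is Pakhomov's theorem \cite{Pakh14}. For the upper bound, take a variable $p_\xi$ for each subformula $\xi$ of a closed formula $\varphi$. Let $E$ be the conjunction of the equivalences that express each $p_\xi$ through the variables of the immediate subformulas of $\xi$, where $\rhd_n$ is rewritten by (\ref{elim}). By (\ref{elim}) and arithmetical completeness, $\T\vdash\varphi$ iff $\GLP\vdash E\land[0]E\to p_\varphi$. The last condition is decidable in polynomial space \cite{Shap08}.
\end{proof}

\section{The one-variable fragment}

\begin{theorem}\label{def_thm} For every sentence $\theta\in\Sigma_{n+1}\cup\Pi_{n+1}$ one can effectively find a modal formula $D_\theta(p)$ with one variable such that
\begin{enumerate}
\item $\T\vdash D_\theta(A)\to\theta$, for every sentence $A$;
\item $\T\vdash\dm{n+3}\top\land\theta\to D_\theta(A)$, for some sentence $A$.
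\end{enumerate}
\end{theorem}

The proof goes as follows.
\begin{enumerate}
\item We express a $\Pi_1$ sentence as the existence of an infinite computation of an unreliable counter program (Lemma \ref{program_lemma}), and then as the existence of a word with pointers that obeys finitely many rules (Lemma \ref{system_lemma}).
\item We write the rules as a modal formula. Whatever sentences satisfy this formula, the witnesses of their $\Sigma_1$ consequences appear in an order that spells such a word (Lemma \ref{extract_lemma}). Conversely, a word yields an evaluation (Lemma \ref{realize_lemma}). This settles the case of $\Pi_1$ sentences.
\item We show that every $\Pi_{n+2}$ sentence is, modulo reflection, the value of a fixed modal formula at two $\Sigma_{n+1}$ sentences (Lemma \ref{step_lemma}). Then we use induction on $n$.
\end{enumerate}

A \emph{program} is a finite list of instructions of the forms
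\begin{itemize}
\item $\ell$: increase the counter $c$ by one and go to $\ell'$;
\item $\ell$: if $c=0$, go to $\ell'$; otherwise decrease $c$ by one and go to $\ell''$.
\end{itemize}
We require $\ell',\ell''\ne\ell$. Computations start at the first instruction with all counters equal to zero. In a \emph{loose computation} the second branch of a test may also be taken when $c=0$. The counter then remains zero, and we call this step a \emph{fault}. The \emph{exact computation} is the one without faults.

The countdown argument in the next lemma is known from the theory of unreliable counter machines; see R.~Mayr \cite{Mayr03} and S.~Demri and R.~Lazi\'c \cite{DL09}.

\begin{lemma}\label{program_lemma} For every $\Pi_1$ sentence $\pi$ there is a program, whose first instruction is an increment, such that $\PA$ proves:
\begin{enumerate}
\item if $\pi$ is true, then the exact computation executes the first instruction infinitely often;
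\item if $\pi$ is false, then there is a bound on the number of times a loose computation executes the first instruction.
\end{enumerate}
\end{lemma}
\begin{proof} Let $M$ be a counter machine with counters $x_1,\ldots,x_d$ which, provably in $\PA$, halts on zero input iff $\pi$ is false. We use three more counters $b,e,h$. To \emph{empty $c$ into $c'$} is to repeat a decrement of $c$ and an increment of $c'$ until the zero branch is taken. The program has four parts.
\begin{enumerate}
\item[(P1)] Increase $h$. Empty $h$ into $e$.
\item[(P2)] Empty each of $e,x_1,\ldots,x_d$ into $b$.
\item[(P3)] If $b=0$, go to (P1). Otherwise decrease $b$ and increase $h$.
\item[(P4)] Run $M$ from its first instruction. Before each step test $b$: if it is zero, go to (P2), and otherwise decrease it. If the step of $M$ is a test, increase $e$ once in its zero branch and twice in its other branch. If $M$ halts, enter an infinite loop.
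\end{enumerate}
Apart from the first instruction and the infinite loop, increments and decrements come in pairs. So the sum of all counters grows by one at the first instruction and at each fault, and is otherwise preserved. Put $S=b+e+x_1+\ldots+x_d$.

Suppose $M$ does not halt. In the exact computation every pass through (P2)--(P4) terminates and decreases $S$ by one. Hence we always return to (P1).

Suppose $M$ halts after $m$ steps, and a loose computation enters (P2) with $S>m$. If it leaves (P2), then $e=x_1=\ldots=x_d=0$ and $b>m$. So it enters (P4) with $b\ge m$. If no fault occurs in (P4), the computation reaches the infinite loop. If a fault occurs, it can return to (P2) only with $S>m$. Thus it never reaches (P1) again. But $S>m$ after the $(m+1)$-th execution of (P1).
\end{proof}

A \emph{system} consists of a finite alphabet $\Gamma$ and two sets of \emph{rules}, of the first and of the second kind. A rule is a triple $(a,t,Y)$, where $a,t$ are distinct letters and $Y\subseteq\Gamma\setminus\{a,t\}$. We require that
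\begin{equation}\label{strat}
\text{if $(a,t,Y)$ is of the second kind and $(a,t',Y')$ is any rule, then $t\notin Y'$.}
\end{equation}
A \emph{run} is an infinite sequence of pairs $(t_j,r_j)$, $j\ge1$, such that $t_j\in\Gamma$, $t_j\ne t_{j+1}$, $0\le r_j<j$, and the following holds.
\begin{quote}
Suppose $i<j$, and $(t_i,t_j,Y)$ is either a rule of the first kind, or a rule of the second kind with $i\le r_j$. Then there is $l<j$ with $t_l\in Y$ and $r_l\ge i$.
\end{quote}
Note that such an $l$ is greater than $i$. Within $\PA$ we consider runs given by formulas.

\begin{lemma}\label{system_lemma} For every $\Pi_1$ sentence $\pi$ there are a system, distinct letters $a_0,a_1$ and a primitive recursive sequence $(t_j,r_j)$ such that $\PA$ proves:
\begin{enumerate}
\item this sequence is a run, and if $\pi$ is true, then the sets $\{r_j\mid t_j=a_0\}$ and $\{r_j\mid t_j=a_1\}$ are unbounded;
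\item if $a_0$ occurs infinitely often in some run, then $\pi$ is true.
\end{enumerate}
\end{lemma}
\begin{proof} Take the program from Lemma \ref{program_lemma}. An increment $\ell$ contributes letters $\mathsf{i}^0_\ell,\mathsf{i}^1_\ell$, and we put $\First(\ell)=\{\mathsf{i}^0_\ell\}$. A test $\ell$ contributes letters $\mathsf{z}_\ell,\mathsf{n}_\ell,\mathsf{d}^0_\ell,\mathsf{d}^1_\ell$, and we put $\First(\ell)=\{\mathsf{z}_\ell,\mathsf{n}_\ell\}$. The letters $a_0,a_1$ are $\mathsf{i}^0_\ell,\mathsf{i}^1_\ell$ for the first instruction $\ell$. All letters except the $\mathsf{d}^\varepsilon_\ell$ are called \emph{main}. We put
$$\begin{aligned}
&\Next(\mathsf{i}^0_\ell)=\{\mathsf{i}^1_\ell\},&&\Next(\mathsf{n}_\ell)=\{\mathsf{d}^0_\ell,\mathsf{d}^1_\ell\}\cup\First(\ell''),\\
&\Next(\mathsf{i}^1_\ell)=\First(\ell'),&&\Next(\mathsf{d}^0_\ell)=\{\mathsf{d}^1_\ell\}\cup\First(\ell''),\\
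&\Next(\mathsf{z}_\ell)=\First(\ell'),&&\Next(\mathsf{d}^1_\ell)=\First(\ell'').
\end{aligned}$$
For a counter $c$ let $I^\varepsilon_c$, $D^\varepsilon_c$, $Z_c$ be the sets of letters $\mathsf{i}^\varepsilon_\ell$, $\mathsf{d}^\varepsilon_\ell$, $\mathsf{z}_\ell$ whose instruction $\ell$ acts on $c$. The rules are:
\begin{enumerate}
\item[(a)] $(a,t,Y)$ of the first kind, where $t\notin\Next(a)\cup\{a\}$ and $Y$ is the set of main letters in $\Next(a)$;
\item[(b)] $(a,t,D^1_c)$ of the first kind, where $a\in I^1_c$ and $t\in Z_c$;
\item[(c)] $(a,t,D^\varepsilon_c)$ of the second kind, where $a\in I^\varepsilon_c$ and $t\in D^{1-\varepsilon}_c$.
\end{enumerate}
Condition (\ref{strat}) holds.

For item 1, write down the exact computation. An increment is written as $\mathsf{i}^0_\ell\mathsf{i}^1_\ell$, a zero branch as $\mathsf{z}_\ell$, and a decrement as $\mathsf{n}_\ell\mathsf{d}^0_\ell\mathsf{d}^1_\ell$. If $t_j$ is main, put $r_j=j-1$. If $t_j$ is the $m$-th occurrence of a letter from $D^\varepsilon_c$, let $r_j$ be the position of the $m$-th occurrence of a letter from $I^\varepsilon_c$. This position is less than $j$, since there are no faults.

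We check the rules. For (a), take as $l$ the first position after $i$ that carries a main letter. The letters $t_{i+1},\ldots,t_l$ lie in $\Next(t_i)$, so $l<j$. For (b), the numbers of increments and decrements of $c$ before $j$ are equal, so the last letter from $D^1_c$ before $j$ works. For (c), let $t_j$ be the $m$-th letter from $D^{1-\varepsilon}_c$. If $\varepsilon=0$, then $t_i$ is among the first $m$ letters from $I^0_c$, and the $m$-th letter from $D^0_c$ works. If $\varepsilon=1$, then $t_i$ is among the first $m-1$ letters from $I^1_c$, and the $(m-1)$-th letter from $D^1_c$ works. The claim about $a_0,a_1$ follows from Lemma \ref{program_lemma}.

For item 2, consider any run. By the rules (a) we have $t_{j+1}\in\Next(t_j)$. So, starting from an occurrence of $a_0$, the main letters spell a path through the program. Follow this path with the counters initially zero, and at each letter $\mathsf{n}_\ell$ decrease the counter if it is positive. By Lemma \ref{program_lemma} it is enough to show that we get a loose computation, that is, that $c=0$ whenever $t_j\in Z_c$.

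Suppose not, and consider the last moment before $j$ at which $c=0$. Between this moment and $j$ there are $m\ge1$ increments of $c$ and fewer than $m$ letters $\mathsf{n}_\ell$ that act on $c$. Let $p^0_1<p^1_1<\ldots<p^0_m<p^1_m$ be the positions of the letters of these increments. A rule (b) gives a position $l^1_m<j$ with a letter from $D^1_c$ and a pointer $\ge p^1_m$. A rule (c), applied to $p^0_m$ and $l^1_m$, gives a position $l^0_m<l^1_m$ with a letter from $D^0_c$ and a pointer $\ge p^0_m$. We apply a rule (c) to $p^1_{m-1}$ and $l^0_m$, and so on. This yields $m$ letters from $D^1_c$ between $p^1_1$ and $j$. Each of them is preceded in this interval by its own letter $\mathsf{n}_\ell$, a contradiction.
\end{proof}

Next we translate a system into the modal language. We identify its letters with distinct natural numbers, in any way we like, and take $N$ greater than all of them. The closed formulas
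$$\lambda_a=\dm{1}^a\top\land\lnot\dm{1}^{a+1}\top$$
are pairwise incompatible. By L\"ob's axiom, $C=\dm{1}^N\top$ implies $\dm{1}\lambda_a$ for each letter $a$. We take a variable $q_a$ for each letter and put
$$Q_a=q_a\land\lambda_a,\qquad P_a=C\land\dm{1}Q_a\land\bigwedge_{b\ne a}\lnot\dm{1}Q_b,\qquad P_Y=\bigvee_{b\in Y}P_b.$$
The \emph{premise} of a rule $(a,t,Y)$ is $Q_t$ if the rule is of the first kind, and $P_t$ if it is of the second kind. Let $R$ be the conjunction, over all rules $(a,t,Y)$ with their premises $X$, of the formulas
$$P_a\to(X\rhd_0P_Y).$$
Given an evaluation, we write $e_a$ for $\tau^0_{Q_a}$ and $f_a$ for $\tau^0_{P_a}$.

\begin{lemma}\label{extract_lemma} Suppose $a_0\ne a_1$ are letters and $*$ is any evaluation. Then $\T$ proves that if $[0]R\land\dm{1}P_{a_0}\land\dm{1}P_{a_1}$ holds, then there is a run in which $a_0$ occurs infinitely often.
\end{lemma}
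\begin{proof} The values of $e_a$ are called \emph{$a$-points}. An interval $[u,v]$ with $u<v$ is an \emph{$a$-block} if
\begin{enumerate}
\item[(B1)] $u$ and $v$ are $a$-points, and $[u,v]$ contains no $b$-point with $b\ne a$;
\item[(B2)] $e_a(u)$ is defined and $e_a(u)\le v$;
\item[(B3)] for each rule $(a,t,Y)$ with premise $X$ there is a proof $\le v$ of $X\to\sigma_Y(u)$.
\end{enumerate}
Here $\sigma_Y(u)$ is the $\Sigma_1$ sentence
\begin{quote}
there is $s$ such that, for some $b\in Y$, the value $f_b(u)$ is defined and the interval $[f_b(u),s]$ contains a $b$-block.
\end{quote}
The definition refers to itself only through the G\"odel number of $\sigma_Y$, and being an $a$-block is a primitive recursive property. By (B1), blocks of different letters are disjoint.

Let $\Lambda$ say that, for each $a$, if $P_a$ holds then there are $a$-blocks with arbitrarily large left ends.

\textbf{Claim:} $\T\vdash R\land[0]\Lambda\to\Lambda$.

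Assume $R$, $[0]\Lambda$ and $P_a$. The function $e_a$ is total, and the functions $e_b$ with $b\ne a$ are not. So the $a$-points are unbounded, and the points of the other letters are bounded. Take any $a$-point $u$ above the latter. Consider a rule $(a,t,Y)$ with premise $X$. By $[0]\Lambda$ and small reflection we have $[0](P_Y\to\sigma_Y(u))$. By $R$ we get $[0](X\to\sigma_Y(u))$. Hence $[u,v]$ is an $a$-block for every sufficiently large $a$-point $v$. The claim is proved.

By L\"ob's theorem, $\T\vdash[0]R\to[0]\Lambda$. From now on we reason in $\T$ under the hypothesis of the lemma. For each $k$, the sentence $P_{a_\varepsilon}$ provably implies the $\Sigma_1$ sentence saying that there is an $a_\varepsilon$-block above $k$. So there are $a_0$-blocks and $a_1$-blocks arbitrarily far to the right.

We choose a sequence of blocks $[u_j,v_j]$ with letters $t_j$. The first is the block with the least code. Among the blocks to the right of $[u_j,v_j]$ whose letter is not $t_j$, we take as $[u_{j+1},v_{j+1}]$ the one with the least right end, and then with the least left end. This sequence has the following property.
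\begin{quote}
$(\star)$ If $[u',v']$ is a $b$-block and $u_l\le v'<u_{l+1}$, then $t_l=b$.
\end{quote}
Indeed, otherwise $[u',v']$ is disjoint from $[u_l,v_l]$ and lies to the right of it. Then $v_{l+1}\le v'$, which is impossible. In particular, $t_j=a_0$ for infinitely many $j$.

Put $w_i(t)=v_i$ if there is a rule $(t_i,t,Y)$ of the second kind, and $w_i(t)=u_i$ otherwise. Let $r_j$ be the greatest $i<j$ such that $f_{t_j}(w_i(t_j))$ is defined and less than $u_{j+1}$. If there is no such $i$, let $r_j=0$.

We check that $(t_j,r_j)$ is a run. Let $i<j$ and let $(t_i,t_j,Y)$ be a rule. If it is of the first kind, then by (B3) and (B2) the sentence $\sigma_Y(u_i)$ has a witness $\le e_{t_j}(u_j)\le v_j$. If it is of the second kind and $i\le r_j$, then $v_i=w_i(t_j)\le w_{r_j}(t_j)$, and by (B3) the sentence $\sigma_Y(u_i)$ has a witness $\le f_{t_j}(v_i)<u_{j+1}$. In both cases there are $b\in Y$ and a $b$-block $[u',v']$ with
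$$u_i\le f_b(u_i)\le u'<v'<u_{j+1}.$$
Take $l$ with $u_l\le v'<u_{l+1}$. Then $i\le l\le j$, and $t_l=b$ by $(\star)$. Since $t_i,t_j\notin Y$, we have $i<l<j$. By (\ref{strat}) we have $w_i(b)=u_i$. Since $f_b(u_i)<u_{l+1}$, we conclude that $r_l\ge i$.
\end{proof}

The next construction is a relative of R.~Solovay's \cite{Sol76}. The device of waiting for all $\Sigma_1$ consequences with short proofs comes from the theory of partially conservative sentences \cite{Gua79,Lin97}.

\begin{lemma}\label{realize_lemma} Suppose $\PA$ proves that a primitive recursive sequence $(t_j,r_j)$ is a run. Then there is an evaluation such that $\T\vdash R$ and, for every letter $a$,
$$\T\vdash\dm{2}\top\land\text{``$\{r_j\mid t_j=a\}$ is unbounded''}\to\dm{1}P_a.$$
\end{lemma}
\begin{proof} We divide the natural numbers into consecutive intervals, called \emph{phases}. Phase $j$ begins at $s_j$, where $s_1=0$ and $s_{j+1}$ is the least $s>s_j$ such that
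$$f_{t_j}(s_{r_j+1})\text{ is defined and is at most }s.$$
If there is no such $s$, then phase $j$ is infinite and is the \emph{last} one. Let $g(s)=t_j$ for $s$ in phase $j$. The function $g$ is primitive recursive. Simultaneously we define
$$q_a^*\;\longleftrightarrow\;\exists s\,(g(s)=a\land e_a(s)\undfd).$$
We reason in $\T$. Small reflection gives, for every $k$,
\begin{equation}\label{late}
[0](Q_a\to\exists s>k\;g(s)=a).
\end{equation}
Hence $\dm{1}Q_a$ implies that $g$ takes the value $a$ infinitely often. Under the assumption $C$ the converse also holds. Indeed, suppose $g$ takes the value $a$ infinitely often and $e_a(k)\undfd$. Then $q_a^*\land e_a(k)\undfd$ is a true $\Sigma_2$ sentence, and by small reflection it is provably incompatible with $\lambda_a$. This contradicts $\dm{1}\lambda_a$. Since neighboring phases have different letters, we obtain
\begin{equation}\label{last}
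P_a\;\longleftrightarrow\;C\land\text{``there is a last phase, and its letter is $a$''}.
\end{equation}

Let us prove $R$. Consider a rule $(a,t,Y)$ with premise $X$. Assume $P_a$, and let $i$ be the last phase. Suppose $[0](P_Y\to\sigma)$, where $\sigma\in\Sigma_1$. Take $k\ge s_i$ such that each $P_b\to\sigma$ with $b\in Y$ has a proof $\le k$. The number $k$ lies in phase $i$, and this is provable. The following argument is carried out inside $[0]$ and shows that $[0](X\to\sigma)$.
\begin{quote}
If $X=Q_t$ holds, then by (\ref{late}) some number $s>k$ lies in a phase $j$ with $t_j=t$. As $t\ne a$, we have $j>i$. If $X=P_t$ holds, then by (\ref{last}) there is a last phase $j$ with $t_j=t$, and again $j>i$. In this case $f_t(s_{r_j+1})\undfd$, while $f_t(k)\dfd$ by small reflection. So $s_{r_j+1}>k\ge s_i$, that is, $r_j\ge i$.

In both cases the definition of a run gives $l<j$ with $t_l\in Y$ and $r_l\ge i$. Phase $l$ is not the last one, so $f_{t_l}$ is defined at $s_{r_l+1}\ge s_{i+1}>k$. Therefore $\sigma$ is true.
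\end{quote}

Finally, assume $\dm{2}\top$, and hence $\dm{1}C$. Suppose $j$ is the last phase, and put $k=s_{r_j+1}$. The sentence ``phase $j$ is the last one and $f_{t_j}(k)\undfd$'' is a true $\Sigma_2$ sentence. By (\ref{last}) and small reflection it is provably incompatible with $C$, a contradiction. So all phases are finite, and $f_{t_j}(r_j)\dfd$ for all $j$, because $r_j\le s_{r_j+1}$. If $\{r_j\mid t_j=a\}$ is unbounded, then $f_a$ is total.
\end{proof}

For a $\Pi_1$ sentence $\pi$ we take the system from Lemma \ref{system_lemma} and put
$$\Delta_\pi=[0]R\land\dm{1}P_{a_0}\land\dm{1}P_{a_1}.$$
This modal formula does not depend on the theory. Lemmas \ref{system_lemma}, \ref{extract_lemma} and \ref{realize_lemma} together give

\begin{lemma}\label{base_lemma} For every theory $\T$ and every $\Pi_1$ sentence $\pi$:
\begin{enumerate}
\item $\T\vdash\Delta_\pi^*\to\pi$, for every evaluation $*$;
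\item $\T\vdash\dm{2}\top\land\pi\to\Delta_\pi^*$, for some evaluation $*$.
\end{enumerate}
\end{lemma}

We turn to the higher levels of the arithmetical hierarchy. For a number $n$ and a closed formula $K$ we define
\begin{itemize}
\item $G=K\land\dm{n}K\land\lnot\dm{n+1}K$;
\item $H(x)=G\land\bigl(\lnot x\to((K\land x)\rhd_n(K\land\lnot x))\bigr)$;
\item $F_{n,K}(x_0,x_1)=\dm{n+1}H(x_0)\land\dm{n+1}H(x_1)$.
\end{itemize}
The variables are used only in conjunction with $K$. Hence for all sentences $A_\varepsilon,B_\varepsilon$,
\begin{equation}\label{congr}
\T\vdash[0]\Bigl(K\to\bigwedge_{\varepsilon<2}(A_\varepsilon\leftrightarrow B_\varepsilon)\Bigr)\to\bigl(F_{n,K}(A_0,A_1)\leftrightarrow F_{n,K}(B_0,B_1)\bigr).
\end{equation}
We state the next lemma for two theories, between which no relation is assumed. This generality is needed in Section \ref{alg_section}.

\begin{lemma}\label{step_lemma} Suppose $\T,\UU$ are theories, $K$ is a closed formula and $\theta\in\Pi_{n+2}$. Then one can effectively find $\Sigma_{n+1}$ sentences $\mu_0,\mu_1$ such that
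\begin{enumerate}
\item $\UU\vdash F^{\UU}_{n,K}(\mu_0,\mu_1)\to\theta$;
\item $\T\vdash(\dm{n+1}K)^{\T}\land\theta\to F^{\T}_{n,K}(\mu_0,\mu_1)$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $\theta$ be $\forall j\,\delta(j)$, where $\delta\in\Sigma_{n+1}$. Put
$$X_j=\begin{cases}H^{\T}(\mu_\varepsilon),&\text{if }j\equiv2\varepsilon\pmod4,\ \varepsilon\in\{0,1\},\\K^{\T},&\text{if $j$ is odd.}\end{cases}$$
We again divide the numbers into phases. Phase $j$ begins at $s_j$, where $s_0=0$ and $s_{j+1}$ is the least $s>s_j$ such that $\delta(j)$ has a witness $<s$ and $\tau^n_{X_j}(s_j)$ is defined and less than $s$. Here $\tau$ refers to proofs in $\T$. The numbers in phase $j$ have \emph{color} $0$ if $j\equiv0,1\pmod4$, and color $1$ otherwise.

A number $s$ is an \emph{$\varepsilon$-stage} if it has color $1-\varepsilon$ and there is a $\Sigma_{n+1}$ sentence $\rho$ with no witness $\le s$ such that
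\begin{equation}\label{marker}
K^{\UU}\land\mu_\varepsilon\to(\rho\prec\mu_\varepsilon)
\end{equation}
has an $n$-proof $\le s$ in $\UU$. Here $\mu_\varepsilon$ says that there is an $\varepsilon$-stage, and $\rho\prec\mu_\varepsilon$ says that $\rho$ has a witness $x$ such that there is no $\varepsilon$-stage $\le x$. The phases, the colors and the stages are $\Delta_{n+1}$ in $\PA$. So $\mu_\varepsilon$ and $\rho\prec\mu_\varepsilon$ are $\Sigma_{n+1}$ sentences.

\emph{Item 1.} We reason in $\UU$, and all modalities refer to $\UU$. Suppose $s$ is an $\varepsilon$-stage because of $\rho$. The fact that $s$ is an $\varepsilon$-stage and $\rho$ has no witness $\le s$ is $n$-provable, and it implies $\mu_\varepsilon\land\lnot(\rho\prec\mu_\varepsilon)$. Together with (\ref{marker}) this gives $[n]\lnot K$. Thus $\dm{n}K\to\lnot\mu_\varepsilon$.

We claim that $H(\mu_\varepsilon)$ implies that all sufficiently large numbers have color $\varepsilon$. Assume $H(\mu_\varepsilon)$. Then $\mu_\varepsilon$ is false, and so $(K\land\mu_\varepsilon)\rhd_n(K\land\lnot\mu_\varepsilon)$. Since $\lnot\dm{n+1}K$, there is a false $\Sigma_{n+1}$ sentence $\rho$ with $[n](K\to\rho)$. Hence $[n](K\land\lnot\mu_\varepsilon\to(\rho\prec\mu_\varepsilon))$. By conservativity, (\ref{marker}) has an $n$-proof $y$. A number $s\ge y$ of color $1-\varepsilon$ would be an $\varepsilon$-stage, so there is none. The claim is proved.

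Now assume $F_{n,K}(\mu_0,\mu_1)$. By the claim, for all $k$ and $\varepsilon$ the $\Sigma_{n+1}$ sentence ``some number $>k$ has color $\varepsilon$'' provably follows from $H(\mu_\varepsilon)$. So it is true. Therefore all phases are finite, and $\delta(j)$ holds for every $j$.

\emph{Item 2.} We reason in $\T$, and all modalities refer to $\T$. We first show that
\begin{equation}\label{stuck}
\text{if there is a last phase $j$ and $j\equiv2\varepsilon\!\!\pmod4$, then $G\to H(\mu_\varepsilon)$.}
\end{equation}
Assume that $\mu_\varepsilon$ is false and $[n](K\land\lnot\mu_\varepsilon\to\sigma)$, where $\sigma\in\Sigma_{n+1}$. Let $\sigma'$ say that some number is a witness for $\sigma$ or an $\varepsilon$-stage. Then $K\to\sigma'$ has an $n$-proof $y$. Take $k\ge\max(y,s_j)$. It is true, and hence $n$-provable, that $y$ is such an $n$-proof, that $k$ lies in phase $j$, and that there is no $\varepsilon$-stage $\le k$. The following argument inside $[n]$ shows that $[n](\mu_\varepsilon\to\sigma)$, which proves (\ref{stuck}).
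\begin{quote}
Let $s$ be the least $\varepsilon$-stage. It is greater than $k$ and has color $1-\varepsilon$. So $k<s_{j+1}<s_{j+2}\le s$. Since $j+1$ is odd, $\sigma'$ has a witness $\le\tau^n_K(s_{j+1})<s$. There is no $\varepsilon$-stage below $s$, so $\sigma$ is true.
\end{quote}

Now assume $\dm{n+1}K$ and $\theta$. The axioms of $\GLP$ give $\dm{n+1}G$. Suppose $j$ is the last phase. Since $\delta(j)$ is true, $\tau^n_{X_j}(s_j)\undfd$. The function $\tau^n_K$ is total, so $j\equiv2\varepsilon\pmod4$ for some $\varepsilon$. The sentence ``phase $j$ is the last one and $\tau^n_{H(\mu_\varepsilon)}(s_j)\undfd$'' is a true $\Sigma_{n+2}$ sentence. By (\ref{stuck}) and small reflection it is provably incompatible with $G$. This contradicts $\dm{n+1}G$. Hence all phases are finite, both functions $\tau^n_{H(\mu_\varepsilon)}$ are total, and $F_{n,K}(\mu_0,\mu_1)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{def_thm}] By induction on $n$ we first construct formulas $D_\theta$ in several variables. They satisfy item 1 under all evaluations, and item 2 under some evaluation, which we call \emph{good}. Each variable $q_a$ will occur only in the conjunction $q_a\land\lambda_a$. We use disjoint alphabets for different occurrences of formulas $\Delta_\pi$, so that good evaluations can be combined.

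For $\theta\in\Pi_1$ we take $\Delta_\theta$. For $\theta\in\Sigma_1$ we use the Friedman--Goldfarb--Harrington trick (see \cite{Vis05}). Let $K=\dm{2}\top$, and let $\pi$ be a $\Pi_1$ sentence that says: for every proof $y$ of $K\to\pi$, the sentence $\theta$ has a witness $<y$. We reason in $\T$. If $\theta$ has a witness $x$, then either $K\to\pi$ has a proof $\le x$, or there is no such proof and $\pi$ is provable by $\Sigma_1$-completeness. So $\theta\to[0](K\to\pi)$. If $[0](K\to\pi)$ and $\theta$ is false, then $\pi$ is false and hence refutable, so $[0]\lnot K$. By Lemma \ref{base_lemma}, and since $\dm{3}\top$ implies $\dm{0}K$, we can take
$$D_\theta=\dm{0}K\land[0](K\to\Delta_\pi).$$

Now let $\theta\in\Pi_{n+2}$. Apply Lemma \ref{step_lemma} with $\UU=\T$ and $K=\dm{n+3}\top$. We put
$$\begin{aligned}
E&=[0]\bigl(K\to(D_{\mu_0}\lor D_{\lnot\mu_0})\land(D_{\mu_1}\lor D_{\lnot\mu_1})\bigr),\\
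D_\theta&=E\land F_{n,K}(D_{\mu_0},D_{\mu_1}),\\
D_{\lnot\theta}&=E\land\dm{n+1}K\land\lnot F_{n,K}(D_{\mu_0},D_{\mu_1}).
\end{aligned}$$
By the induction hypothesis, under every evaluation $E$ implies $[0](K\to(D_{\mu_\varepsilon}\leftrightarrow\mu_\varepsilon))$. By (\ref{congr}) it then implies that $F_{n,K}(D_{\mu_0},D_{\mu_1})$ is equivalent to $F_{n,K}(\mu_0,\mu_1)$. So item 1 for $\theta$ and $\lnot\theta$ follows from Lemma \ref{step_lemma}. Under the combined good evaluation $E$ is provable. Since $\dm{n+4}\top$ implies $\dm{n+1}K$, item 2 follows from the same lemma.

It remains to replace all variables $q_a$ by the single variable $p$. This preserves item 1. If $*$ is a good evaluation, put $A=\bigvee_a(q_a^*\land\lambda_a)$. The formulas $\lambda_a$ are pairwise incompatible, so $A\land\lambda_a$ is equivalent to $q_a^*\land\lambda_a$. Hence item 2 holds for $A$.
\end{proof}

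For any set of sentences $\V\supseteq\T^+$, let $\Log(\V)$ be the set of one-variable modal formulas $\varphi(p)$ such that $\V\vdash\varphi^{\T}(A)$ for all sentences $A$. In the language of $\GLP$, all sound $\V$ yield one and the same decidable logic \cite{Jap86,Ign93}. With conservativity the logic determines $\V$.

\begin{corollary} Suppose $\V,\V'\supseteq\T^+$. For every prenex sentence $\theta$,
$$\V\vdash\theta\iff\lnot D_{\lnot\theta}\in\Log(\V).$$
Hence $\Log(\V)\subseteq\Log(\V')$ iff $\V'$ proves all theorems of $\V$, and $\V$ is axiomatized over $\T^+$ by one-variable modal schemata. If $\T$ is sound, then the set of one-variable formulas that are true under all evaluations is not arithmetical.
\end{corollary}
\begin{proof} The two directions of the equivalence are the two items of Theorem \ref{def_thm} for $\lnot\theta$. For the last claim, take true arithmetic as $\V$ and apply Tarski's theorem.
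\end{proof}

\begin{remark} Some hypothesis is necessary in item 2 of Theorem \ref{def_thm}. In $\T+[0]\bot$ all sentences $A\rhd_nB$ are provable, so $D_\theta(p)$ reduces to $\top$, $\bot$, $p$ or $\lnot p$. Without the hypothesis $\dm{n+3}\top$, the theory $\T+[0]\bot$ would therefore decide $\theta$.
\end{remark}

\section{The algebras $\Alg_{\T}$}\label{alg_section}

In this section we identify a sentence with its class in the algebra under consideration.

\begin{theorem}\label{iso_thm} Suppose $\T,\UU$ are theories and $h\colon\Alg_{\T}\to\Alg_{\UU}$ is an isomorphism. Then for every $n$ and every sentence $\theta\in\Pi_{n+1}$,
\begin{equation}\label{fixed}
\UU\vdash(\dm{n+2}\top)^{\UU}\to(h(\theta)\leftrightarrow\theta).
\end{equation}
Consequently, $\T+\mathrm{RFN}(\T)$ and $\UU+\mathrm{RFN}(\UU)$ have the same theorems.
\end{theorem}
\begin{proof} For every modal formula $\varphi$, the map $h$ sends $\varphi^{\T}(A_0,A_1,\ldots)$ to $\varphi^{\UU}(h(A_0),h(A_1),\ldots)$. We use induction on $n$, for all $\T$, $\UU$ and $h$ at once. It is enough to prove that
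\begin{equation}\label{half}
\UU\vdash(\dm{n+2}\top)^{\UU}\land h(\theta)\to\theta.
\end{equation}
Indeed, (\ref{half}) for $h^{-1}$ says that $\T\vdash(\dm{n+2}\top)^{\T}\land h^{-1}(\theta)\to\theta$. Applying $h$, we get the other implication of (\ref{fixed}).

Let $\theta\in\Pi_1$. By item 2 of Lemma \ref{base_lemma} there are sentences $A_0,A_1,\ldots$ with
$$\T\vdash(\dm{2}\top)^{\T}\land\theta\to\Delta^{\T}_\theta(A_0,A_1,\ldots).$$
Applying $h$, we obtain
$$\UU\vdash(\dm{2}\top)^{\UU}\land h(\theta)\to\Delta^{\UU}_\theta(h(A_0),h(A_1),\ldots).$$
Item 1 of the same lemma, for the theory $\UU$, gives (\ref{half}).

Now let $\theta\in\Pi_{n+2}$, and assume (\ref{fixed}) for $\Pi_{n+1}$ sentences. Apply Lemma \ref{step_lemma} to $\T$, $\UU$ and $K=\dm{n+2}\top$. Since $\dm{n+3}\top$ implies $\dm{n+1}K$, item 2 of this lemma and an application of $h$ give
$$\UU\vdash(\dm{n+3}\top)^{\UU}\land h(\theta)\to F^{\UU}_{n,K}(h(\mu_0),h(\mu_1)).$$
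The induction hypothesis for $\lnot\mu_\varepsilon$ gives $\UU\vdash K^{\UU}\to(h(\mu_\varepsilon)\leftrightarrow\mu_\varepsilon)$. By (\ref{congr}) for $\UU$, the conclusion above is equivalent to $F^{\UU}_{n,K}(\mu_0,\mu_1)$. By item 1 of Lemma \ref{step_lemma} it implies $\theta$. This completes the induction.

Finally, if $\T^+\vdash\theta$, then $\T\vdash(\dm{m}\top)^{\T}\to\theta$ for some $m$. Hence $\UU^+\vdash h(\theta)$, and $\UU^+\vdash\theta$ by (\ref{fixed}). The converse is symmetric.
\end{proof}

The isomorphism is not assumed to be computable or definable. For example, the algebras of $\PA$ and $\PA+\mathrm{Con}(\ZF)$ are not isomorphic, because $\PA^+\nvdash\mathrm{Con}(\ZF)$. If $\ZF$ is consistent, these two theories have the same provably total functions.

For maps of an algebra to itself, bijectivity is not needed.

\begin{corollary} For every $\theta\in\Sigma_{n+1}\cup\Pi_{n+1}$, the element $\dm{n+3}\top\land\theta$ is first-order definable in $\Alg_{\T}$ without parameters. If $h$ is an endomorphism of $\Alg_{\T}$, then $\T^+\vdash h(\theta)\leftrightarrow\theta$ for every sentence $\theta$.
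\end{corollary}
\begin{proof} By Theorem \ref{def_thm}, this element is the greatest value of the term $\dm{n+3}\top\land D_\theta(p)$. An endomorphism sends values of this term to values of this term. So $\T^+\vdash h(\theta)\to\theta$, and the same holds for $\lnot\theta$.
\end{proof}

\section{Conclusion and perspectives}

For $\GLP$ the closed fragment is as complex as the whole logic. With the connectives $\rhd_n$ the closed fragment keeps this complexity, while the truth logic of one-variable formulas is at least as complex as true arithmetic. The algebra $\Alg_{\T}$ carries no G\"odel numbering and no quantifiers, and yet $\T+\mathrm{RFN}(\T)$ can be recovered from it.

Theorem \ref{iso_thm} says nothing about the elements below $[0]\bot$, and we do not know whether $\Alg_{\T}$ determines the theorems of a sound theory $\T$ itself. Our proofs also make essential use of $\rhd_n$. It would be interesting to know how much of a theory is determined by its algebra with the operations $\dm{n}$ alone.

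Finally, the formula $D_\theta$ uses more connectives $\rhd_n$ as the quantifier complexity of $\theta$ grows. We conjecture that this is unavoidable: for sound $\T$ and every $n$, the set of always true formulas built with $\rhd_0,\ldots,\rhd_n$ only is arithmetical.

\end{document}
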